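\documentclass[12pt]{article}
\usepackage{amsmath}
\newcommand{\R}{{\bf R}}
\newcommand{\RP}{{\bf RP}}
\newtheorem{main}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Convexity, four zeroes of the Schwarzian derivative
and four flattenings of a Legendrian curve}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

In 1995 E.~Ghys found a projective counterpart of the four vertex theorem:
{\it the Schwarzian derivative of a diffeomorphism of $\RP^1$ vanishes in at
least four distinct points} \cite{ghy}. V.~Ovsienko and S.~Tabachnikov
\cite{ot1} derived it from a comparison theorem for Sturm--Liouville
equations and recast it as a statement on Legendrian curves.

Several proofs are known. That of Ghys, as reported in \cite{ot1}, is
modelled on Kneser's theorem on osculating circles. The result also follows
from the tennis ball theorem \cite{ot1} and from Barner's theorem on strictly
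convex curves \cite{tab1,ot2}. Its links with vertices in Lorentzian and
hyperbolic geometry are studied in \cite{do,sin}. The shortest earlier proof
known to us is the Sturm-theoretic one of \cite{ot1} (see \cite{tab2} for a
discrete version). There one lifts the diffeomorphism to the plane, obtains a
disconjugate equation and expresses its potential through the Schwarzian. One
then shows that the Schwarzian is orthogonal to products of solutions of two
equations, and chooses solutions whose signs contradict this.

We will replace all of these steps by one observation: {\it a monotone
function with equal limits at $+\infty$ and $-\infty$ is constant}.

The idea is as follows. If a diffeomorphism $f$ fixes $\infty$, then
$u=|f'|^{-1/2}$ has equal finite limits at $\pm\infty$. If the Schwarzian
changes sign only twice, put one of the two points at $\infty$. Then $u$ is
concave on one half-line and convex on the other. Being bounded, it is
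monotone, hence constant.

The relation between the sign of the Schwarzian and the convexity of
$|f'|^{-1/2}$ is classical and is much used in one-dimensional dynamics, see
\cite[Appendix B]{bm}. The same power of the derivative enters the lift in
\cite{ot1}. Splitting the circle into two arcs of constant sign is the
customary opening of a four vertex argument. What we have not seen elsewhere
is that, once an endpoint of these arcs is sent to infinity, convexity alone
finishes the proof.

Here is the Legendrian form of the result. Let the symplectic space
$(\R^4,\omega)$ be the sum of $\omega$-orthogonal symplectic planes
$\R^2_1$ and $\R^2_2$. They define skew lines $\RP^1_1$ and $\RP^1_2$ in the
contact space $\RP^3$. Write $\pi_i$ for the projection to $\RP^1_i$ centered
at the other line.

\begin{main}[Ovsienko--Tabachnikov]\label{leg}
If $\pi_1$ and $\pi_2$ map a closed Legendrian curve $C\subset\RP^3$
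diffeomorphically onto $\RP^1_1$ and $\RP^1_2$, then $C$ has at least four
distinct flattening points.
\end{main}

The theorem of Ghys is proved in Sections 1 and 2, and Theorem \ref{leg} in
Section 3. In Section 4 the same lemma yields the comparison theorem of
\cite{ot1}. No result from the cited papers is used. Curves and
diffeomorphisms are assumed to be of class $C^3$, and no genericity is
required.

\section{Sign changes and bounded functions on the line}

A continuous function on an open interval {\it changes sign at most once} if
it is $\ge0$ on one side of some point $c$ and $\le0$ on the other. We allow
$c$ to be an end of the interval, finite or infinite.

\begin{lemma}\label{key}
Let $u\in C^2(\R)$ have the same finite limit at $+\infty$ and $-\infty$.
If $u''$ changes sign at most once, then $u$ is constant.
\end{lemma}

{\bf Proof}. Replacing $u$ by $-u$ if necessary, assume that $u''\le0$ to the
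left of $c$ and $u''\ge0$ to the right. Suppose that $u'(x_0)>0$. Then
$u'\ge u'(x_0)$ on a whole half-line: on $[x_0,+\infty)$ if $x_0\ge c$, and
on $(-\infty,x_0]$ if $x_0\le c$. This is impossible, since $u$ is bounded.
Thus $u'\le0$ everywhere, and a monotone function with equal limits is
constant.

\medskip

A continuous function $h$ on a circle {\it changes sign at least four times}
if it has the signs $+,-,+,-$ at four cyclically ordered points. It then has
four distinct zeroes. Otherwise:
\begin{itemize}
\item[$(*)$] {\it there is a point $a$ such that $h$ changes sign at most
once on the complement of $a$.}
\end{itemize}
Indeed, if $h$ does not take both signs, any $a$ will do. If it does, go once
around the circle from a point $m$ with $h(m)<0$, and let $a$ and $c$ be the
infimum and the supremum of the set where $h>0$. Outside $(a,c)$ one has
$h\le0$. Inside one has $h\ge0$, for a negative value there would lie between
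two positive ones and, together with $h(m)$, give four alternating signs.

\section{The Schwarzian derivative in an affine chart}

Recall that, in affine coordinates on the source and the target,
$$
S(f)=\Big(\frac{f''}{f'}\Big)'-\frac12\Big(\frac{f''}{f'}\Big)^2 .
$$
Set $u=|f'|^{-1/2}$. Differentiating $u'=-\frac12(f''/f')\,u$ gives
\begin{equation}\label{conv}
u''=-\tfrac12\,S(f)\,u .
\end{equation}
The Schwarzian vanishes on fractional-linear maps and obeys the chain rule
$S(f\circ g)=(S(f)\circ g)\,(g')^2+S(g)$. Hence its sign at a point of
$\RP^1$ does not depend on either affine coordinate. The sets where it is
positive and negative are open, so $(*)$ applies to it.

\begin{theorem}[Ghys]\label{ghys}
Let $f$ be a diffeomorphism of one real projective line onto another. Either
$f$ is projective, or $S(f)$ changes sign at least four times. In both cases
$S(f)$ has at least four distinct zeroes.
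\end{theorem}

{\bf Proof}. Suppose that $S(f)$ does not change sign four times. Take $a$
from $(*)$ and choose the affine coordinates so that $a=\infty$ and
$f(a)=\infty$. Then $u=|f'|^{-1/2}$ is defined on all of $\R$ and, by
(\ref{conv}), $u''$ changes sign at most once.

Near $a$ the diffeomorphism is given by $g(t)=1/f(1/t)$, where $t=1/x$. Here
$g(0)=0$ and $g'(0)\ne0$, so
$$
f'(x)=g'(t)\Big(\frac{t}{g(t)}\Big)^2\longrightarrow\frac1{g'(0)}
\qquad\hbox{as } x\to\pm\infty .
$$
Thus $u$ has equal finite limits at $\pm\infty$. By Lemma \ref{key} it is
constant, that is, $f$ is affine in the chosen coordinates. This proves the
theorem.

\medskip

{\bf Remark}. Let $p$ be the projective map with the same 2-jet as $f$ at a
given point. At this point $S(f)=S(f)-S(p)=(f'''-p''')/f'$. So the theorem
provides four points at which $f$ has the 3-jet of a projective map.

\medskip

{\bf Example}. The equality of the two limits cannot be dispensed with. Take
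$u=2+x/\sqrt{1+x^2}$ and let $f'=u^{-2}$. Then $f$ is a diffeomorphism of
$\R$ that extends to a homeomorphism of $\RP^1$ with a corner at $\infty$.
Since $u''=-3x(1+x^2)^{-5/2}$, its Schwarzian has only one zero on $\R$.

\section{Flattening points of Legendrian curves}

We now prove Theorem \ref{leg}. A curve $C\subset\RP^3$ is {\it Legendrian}
if its local lifts $\Gamma$ to $\R^4$ satisfy $\omega(\Gamma,\Gamma')=0$. A
{\it flattening point} is one at which $C',C'',C'''$ are linearly dependent
in an affine chart. This depends neither on the chart nor on the parameter.

Put $f=\pi_2\circ(\pi_1|_C)^{-1}:\RP^1_1\to\RP^1_2$. By Theorem \ref{ghys} it
is enough to establish the next fact (compare \cite[Section 4]{ot1}). Its
proof shows that the function $u$ is simply a coordinate of the curve.

\begin{lemma}
A point $P\in C$ is a flattening point if and only if $S(f)$ vanishes at
$\pi_1(P)$.
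\end{lemma}

{\bf Proof}. Choose linear coordinates $(p_i,q_i)$ in $\R^2_i$ such that
$\omega=dp_1\wedge dq_1-dp_2\wedge dq_2$ and $p_1,p_2\ne0$ at $P$. Use
$q_i/p_i$ as the affine coordinate on $\RP^1_i$. Near $P$ the curve lifts to
$$
\Gamma(x)=\big(1,\;x,\;u(x),\;v(x)\big),\qquad v=uf .
$$
The Legendrian condition reads $uv'-u'v=1$, that is, $u^2f'=1$. By
(\ref{conv}), $u''=-ku$ with $k=\frac12S(f)$. Differentiating $uv'-u'v=1$
gives $uv''=u''v$, so $v''=-kv$ as well. In the chart $p_1=1$ we have
$C=(x,u,v)$, and
$$
\det(C',C'',C''')=u''v'''-u'''v''=k^2(uv'-u'v)=\tfrac14\,S(f)^2 .
$$
The lemma and Theorem \ref{leg} follow.

\medskip

{\bf Remark}. Since $C''=-k\,(0,u,v)$, every flattening point of $C$ is in
fact an inflection point, as was observed in \cite{ot1}.

\section{Comparison of two Sturm--Liouville equations}

Consider an equation $\ddot\phi=-k(\alpha)\phi$ with a continuous
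$\pi$-periodic potential. As in \cite{ot1}, it is called {\it disconjugate}
if each nonzero solution satisfies $\phi(\alpha+\pi)=-\phi(\alpha)$ and
vanishes exactly once on $[0,\pi)$.

\begin{theorem}[Ovsienko--Tabachnikov]
Let $k_1$ and $k_2$ be the potentials of two disconjugate equations. Either
$k_1\equiv k_2$, or $k_1-k_2$ changes sign at least four times on the circle
$\R/\pi{\bf Z}$. In both cases $k_1-k_2$ has at least four distinct zeroes on
each interval $[\alpha,\alpha+\pi)$.
\end{theorem}

{\bf Proof}. Suppose that $k_1-k_2$ does not change sign four times, and take
$a$ from $(*)$. Let $\phi_i$ solve the $i$-th equation with $\phi_i(a)=0$ and
$\dot\phi_i(a)=1$. Both solutions are positive on $(a,a+\pi)$ and vanish at
$a+\pi$ with derivative $-1$. Hence $u=\phi_1/\phi_2$ tends to $1$ at both
ends of this interval.

Introduce a new variable by $dx=d\alpha/\phi_2^2$. Since $\phi_2$ has simple
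zeroes at both ends, $x$ runs over the whole line. We have
$$
\frac{du}{dx}=\dot\phi_1\phi_2-\phi_1\dot\phi_2,\qquad
\frac{d^2u}{dx^2}=(k_2-k_1)\,\phi_1\phi_2^3 .
$$
The last function changes sign at most once. By Lemma \ref{key}, $u$ is
constant, and so $k_1\equiv k_2$.

\medskip

{\bf Remark}. The substitution above is the classical Liouville
transformation. It shows where the two methods meet: the slope of $u$ is a
Wronskian, and the orthogonality relations of \cite{ot1} come from
integrating the derivatives of such Wronskians over a period.

\end{document}
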